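\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\MTh}{\mathcal{T}_h}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\nm}[2]{\|#1\|_{#2}}
\newcommand{\snm}[2]{\lvert#1\rvert_{#2}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\def\Om{\Omega}
\def\Lam{\Lambda}
\def\na{\nabla}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[One Unknown Per Element on Minimal Patches]{The Discontinuous Galerkin Method with One Unknown Per Element Is Optimal on Minimal Patches with Random Nodes}
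\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the discontinuous Galerkin method with one unknown per element attains its optimal order on patches of the least possible size, namely $\dim\mb{P}_m$ elements for degree $m$, if the sampling node of each element is drawn at random. The patches need no particular shape. On quasi-uniform meshes the error is bounded in every moment by $(Ch)^m\snm{u}{H^{m+1}}$ in the energy norm and by $(Ch)^{m+1}\snm{u}{H^{m+1}}$ in the $L^2$ norm, with $C$ independent of both $h$ and $m$. For each fixed degree the energy estimate holds on all shape regular polytopal meshes. These bounds are valid although the stability constant of the reconstruction may blow up and the reconstruction of the exact solution may fail to converge. Examples show that the patch size cannot be reduced and that unisolvence of the nodes is not sufficient.
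\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Discontinuous Galerkin (DG) methods~\cite{Arnold,ABCM} give high order accuracy on very general meshes, at the price of many unknowns on each element. Li, Ming, Sun and Yang~\cite{LMSY} showed how to avoid this price. They attach one value to each element $K$, at a sampling node $x_K$, and fit a polynomial of degree $m$ to the values on a patch $S(K)$ of nearby elements, as in~\cite{LMT}. The resulting piecewise polynomials are used in a standard DG formulation. The method has since been applied to biharmonic, Stokes, interface and Darcy problems~\cite{Biharmonic,Stokes,LLYZ,Darcy}.

The cost of the method is governed by the size of the patches, which determines the sparsity of the stiffness matrix. A patch must have at least $\dim\mb{P}_m$ elements, but the existing theory asks for far more. Its error bounds are proportional to the largest of the stability constants $\Lam_K$ of the local fitting problems. The conditions of~\cite{LMSY} that bound $\Lam_K$ force $S(K)$ to be star-shaped and to contain a disk of radius $4m^2h_K$. On a planar mesh of congruent elements with $m=6$ this means more than $80000$ elements, whereas $\dim\mb{P}_6=28$. The gap is acknowledged in~\cite{LLY,LLYZ}, and the computations of~\cite{LLY} use about $\frac{d+1}{2}\dim\mb{P}_m$ elements in dimension $d$. For patches with exactly $\dim\mb{P}_m$ elements, Li, Liu and Yang~\cite[\S 3]{LLY} point out that the Lebesgue constant may grow rapidly as $h\to0$, and they expect such growth to hamper convergence. Weaker assumptions on the patch and an $h$--$m$ version of the method are both listed as open questions in~\cite{LMSY}.

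We answer both questions at the smallest possible patch size. The only change to the method is that the nodes are drawn independently from bounded densities. A similar perturbation of the nodes was tested numerically in~\cite[Example 3]{LMSY}. Our main result, Theorem~\ref{thm:error}, states that for patches with at least $\dim\mb{P}_m$ elements and for every $q<\infty$,
\[
\bigl(\Ex\,\en{u-u_h}^q\bigr)^{1/q}\le C_q^m\Bigl(\sum_{K}h_K^{2m}\snm{u}{H^{m+1}(K)}^2\Bigr)^{1/2}.
\]
It also gives the corresponding $L^2$ estimate on quasi-uniform meshes. Neither estimate contains a logarithm or a stability constant.

Three points deserve emphasis. First, the patches are prescribed in advance, need not be star-shaped or even connected, and are never enlarged. Second, $C_q$ is independent of $m$ on quasi-uniform and slowly graded meshes. No space of the same dimension has a better bound than $(Ch)^{m+1}$ in $L^2$, apart from the value of $C$. Third, the growth anticipated in~\cite{LLY} does occur, but it does not affect the order of convergence. In Example 2 below, $\max_K\Lam_K$ is at least of order $h^{-2}$ and the reconstruction of the exact solution does not converge in the energy norm, while the Galerkin solution converges optimally. We also show that local resampling yields nodes for which the estimates hold deterministically for all solutions (Corollary~\ref{cor:resample}).

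The proof has two parts. The first is a tail estimate for multivariate interpolation at random nodes without oversampling: the Lebesgue constant exceeds $C^mt^C$ with probability at most $1/t$. It follows that the patches with $\Lam_K>C^m$ form small clusters. The second part constructs nodal values that come from a single polynomial on each cluster. Such values are reconstructed exactly, however ill-conditioned the patches are.

The second part is closely related to work on finite elements with degenerate triangles. Hannukainen, Korotov and K\v{r}\'{\i}\v{z}ek~\cite{HKK} observed that the Galerkin solution can converge when the interpolant does not. The idea of using one polynomial on a cluster of bad elements is due to Ku\v{c}era~\cite{Kucera}; see also~\cite{DLL}. In these papers the size of the clusters is controlled by hypothesis. As to the first part, almost sure unisolvence of random nodes is known~\cite{DSV}. Chkifa and Dolbeault~\cite{CD} obtain stable interpolation from random nodes, but their nodes are dependent and adapted to one approximation space, while here each node is confined to its element and serves many patches. The analyses of moving least squares on random points in~\cite{KNS,TAS} choose neighborhoods large enough to make the local problems stable.

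In \S~\ref{sec:space} we define the reconstructed space, prove the tail estimate and derive the approximation properties. The error estimates for the Poisson problem are proved in \S~\ref{sec:ipdg}. The examples of \S~\ref{sec:examples} show in what sense they are sharp, and \S~\ref{sec:conclusion} lists what remains open.

We write $\snm{u}{H^k(D)}$ for the $L^2(D)$ norm of the full tensor of $k$th derivatives, and $\Prob$ and $\Ex$ for probability and expectation. The constants $C$ and $c$ may depend on the domain, on the parameters $N,\sigma,\gamma,\kappa,\eta$ introduced below, and on the quasi-uniformity constant where quasi-uniformity is assumed. They never depend on $h$ or $m$. Further dependence is shown by a subscript, as in $C_q$.

\section{Approximation Space}\label{sec:space}
Let $\Om\subset\mb{R}^d$, $d\ge2$, be a bounded convex polytope, and let $\MTh$ be a partition of $\overline\Om$ into closed polytopes $K$ of diameter $h_K$ and volume $\abs{K}$. Put $h=\max_Kh_K$. For $m\ge1$ let $\mb{P}_m$ be the space of real polynomials of total degree at most $m$, and put
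\[
n=\dim\mb{P}_m=\binom{m+d}{d},\qquad\text{so that}\quad m^d/d!\le n\le(2m)^d.
\]
We make three assumptions on the mesh. The first two are those of~\cite{LMSY}.
\begin{enumerate}
\item[{\bf A1}] There is a conforming simplicial mesh of $\Om$ such that every $K$ is a connected union of at most $N$ of its simplices.
\item[{\bf A2}] The diameter of each of these simplices is at most $\sigma$ times its inradius.
\item[{\bf A3}] There are an integer $\gamma\ge1$ and a $1$-Lipschitz function $\varrho:\overline\Om\to(0,\diam\Om]$ such that $\gamma^{-1}mh_K\le\varrho\le\gamma mh_K$ on every $K$.
\end{enumerate}
Assumption {\bf A3} serves only to track the dependence on $m$; see Remark~\ref{rem:gamma}.

For an integer $r\ge1$, let $B_r(K)$ consist of the elements that can be reached from $K$ in at most $r\gamma m$ moves between touching elements. We use the same symbol for a set of elements and for its union. Put
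\[
\nm{v}{*,K}=\sum_{j=0}^2h_K^j\snm{v}{H^j(K)}.
\]
The assumptions have the following consequences.
\begin{enumerate}
\item[{\bf M1}] We have $\abs{K}\ge ch_K^d$, and touching elements have comparable diameters.
\item[{\bf M2}] [{\it Trace inequalities}] For $v\in H^1(K)$ and $p\in\mb{P}_m$,
\begin{align*}
\nm{v}{L^2(\pa K)}^2&\le C\bigl(h_K^{-1}\nm{v}{L^2(K)}^2+h_K\nm{\na v}{L^2(K)}^2\bigr),\\
\nm{p}{L^2(\pa K)}^2&\le Cm^2h_K^{-1}\nm{p}{L^2(K)}^2.
\end{align*}
\item[{\bf M3}] [{\it Inverse inequalities}] On $\mb{P}_m$, the norms $\nm{p}{*,K}$, $\nm{p}{L^2(K)}$ and $\abs{K}^{1/2}\nm{p}{L^\infty(K)}$ agree up to factors $C^m$.
\item[{\bf M4}] For $K'\in B_r(K)$,
\[
e^{-Cr}\le h_{K'}/h_K\le e^{Cr},\qquad\diam B_r(K)\le e^{Cr}mh_K,\qquad\#B_r(K)\le e^{Cr}m^d.
\]
\end{enumerate}
Properties {\bf M1}--{\bf M3} follow from the standard estimates on simplices; see~\cite{WH} for the factor $m^2$. By {\bf A3}, $\varrho$ varies by a factor of at most $1+\gamma/m$ on each element. This gives the first bound in {\bf M4}, and hence the second. The third follows by comparing volumes.

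We shall also use the Remez inequality of Brudnyi and Ganzburg~\cite{BG}. If $V\subset\mb{R}^d$ is a convex body, $E\subset V$ has positive measure and $0\ne p\in\mb{P}_k$ with $k\ge1$, then $\nm{p}{L^\infty(V)}\le(4d\abs{V}/\abs{E})^k\nm{p}{L^\infty(E)}$. Two immediate consequences are
\begin{gather}
\bigl|\{x\in V:\abs{p(x)}\le\theta^k\nm{p}{L^\infty(V)}\}\bigr|\le4d\,\theta\abs{V}\qquad(\theta>0),\label{eq:remez1}\\
\nm{p}{L^\infty(V)}\le(8d\abs{V}/\abs{E})^k\,(2/\abs{E})^{1/2}\nm{p}{L^2(E)}.\label{eq:remez2}
\end{gather}

\subsection{Reconstruction operator}
Each element $K$ is given a set of elements $S(K)$, called its patch, and a node $x_K\in K$.

\medskip\noindent{\bf Assumption P}\; The patches do not depend on the nodes, and
\[
K\in S(K)\subset B_1(K),\qquad\#S(K)\ge n.
\]

\noindent{\bf Assumption R}\; The nodes are independent, and $x_K$ has a density bounded by $\kappa/\abs{K}$.

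\medskip
For example, $x_K$ may be uniformly distributed in a ball of radius $\eps h_K$ inside $K$, for any fixed $\eps>0$. We call a patch \emph{minimal} if $\#S(K)=n$. Assumptions {\bf A1}--{\bf A3}, {\bf P} and {\bf R} are in force until the end of \S~\ref{sec:ipdg}.

\begin{remark}\label{rem:gamma}
Every mesh with {\bf A1} and {\bf A2}, however strongly graded, satisfies {\bf A3} with $\gamma=\gamma(m,d,N,\sigma)$. Indeed, the continuous piecewise linear function whose value at a vertex is the largest diameter of an adjacent simplex has bounded gradient, and $\varrho$ may be taken to be a small multiple of it. After enlarging $\gamma$, Assumption {\bf P} admits all connected patches that contain $K$ and have between $n$ and a fixed multiple of $n$ elements.

On a quasi-uniform mesh with at least $n$ elements we may take $\varrho=\min(mh,\diam\Om)$. If the patches are filled layer by layer, or in order of distance, up to a size between $n$ and a fixed multiple of $n$, then $\gamma$ is independent of $m$.
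\end{remark}

The stability constant of the patch is
\[
\Lam_K=\sup_{0\ne p\in\mb{P}_m}\frac{\nm{p}{L^\infty(S(K))}}{\max_{K'\in S(K)}\abs{p(x_{K'})}}.
\]
We shall see that it is almost surely finite. Let $U_h$ be the space of piecewise constant functions, and write $v_K=v|_K$. For $v\in U_h$, let $\R_Kv$ be the polynomial $p\in\mb{P}_m$ that minimizes
\[
\sum_{K'\in S(K)}\abs{p(x_{K'})-v_{K'}}^2,
\]
either without constraint, as in~\cite{LMSY}, or under the constraint $p(x_K)=v_K$, as in~\cite{LLY}. Put $(\R v)|_K=\R_Kv$ and $V_h=\R U_h$. We call $\R$ \emph{interpolatory} if $(\R_Kv)(x_K)=v_K$ for all $K$ and $v$. The constrained version is always interpolatory. On minimal patches the two versions coincide with Lagrange interpolation.

Both versions recover every $p\in\mb{P}_m$ from its nodal values, and
\begin{equation}\label{eq:stab}
\nm{\R_Kv}{L^\infty(K)}\le3\Lam_K\sqrt{\#S(K)}\max_{K'\in S(K)}\abs{v_{K'}}.
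\end{equation}
This holds because the nodal values of $\R_Kv$ are an $\ell^2$-orthogonal projection of those of $v$. In the constrained case the same is true of $\R_Kv-v_K$ and $v-v_K$.

\subsection{Interpolation at random nodes}
In this subsection $Q=[-1,1]^d$ and $\|p\|=\nm{p}{L^\infty(Q)}$, and $\abs{z}_\infty$ is the largest modulus of a coordinate of a complex vector $z$. Until Theorem~\ref{thm:tail} is proved, constants depend only on $d$ and $\kappa_0$.

\begin{theorem}\label{thm:tail}
Let $x_1,\dots,x_n$ be independent random points of $Q$ whose densities satisfy $f_1+\dots+f_n\le\kappa_0n$. Suppose that, almost surely, every translate of $m^{-1}Q$ contains at most $\kappa_0$ of the points. Then for every $t\ge1$, with probability at least $1-1/t$,
\[
\|p\|\le C^mt^C\max_{1\le j\le n}\abs{p(x_j)}\qquad\text{for all }p\in\mb{P}_m.
\]
\end{theorem}

A direct application of~\eqref{eq:remez1} to the Lagrange polynomials gives the weaker factor $(Cnt)^{Cm}$. That would suffice for a fixed degree, but not for estimates that are uniform in $m$. Our argument runs as follows. A polynomial that is very small at all nodes has a complex zero very close to most of them. A small correction makes it vanish at the others. The nodes are then very close to a configuration that is not unisolvent, and this is unlikely.

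We begin with a growth estimate of the kind used by Donnelly and Fefferman~\cite{DF}.

\begin{lemma}\label{lem:weak}
Let $G$ be a polynomial on $\mb{C}^D$ of degree at most $m$ in each variable. For $r>0$ and $0\le i\le D$ put
\[
G_i(y)=\max\{\abs{G(y+z)}:\abs{z}_\infty\le r,\ z_{i+1}=\dots=z_D=0\}.
\]
Let $\beta>0$ and $i\ge1$. On every line in $\mb{R}^D$ parallel to the $i$th axis, the set where $G_i>e^\beta G_{i-1}$ has length at most $Cmr/\beta$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Fix the other coordinates, and regard $v=\log G_{i-1}$ as a function of the $i$th coordinate $\zeta\in\mb{C}$. Then $\log G_i(y)=\max_{\abs{z}\le r}v(y+z)$, and there is nothing to prove if $v\equiv-\infty$. Otherwise $v$ is subharmonic, is finite outside a finite set, and satisfies $v(\zeta)\le m\log^+\abs{\zeta}+O(1)$. The Riesz--Hadamard representation~\cite[Chapter 4]{HK} gives a positive measure $\nu$ of mass at most $m$ such that
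\[
v(y+z)-v(y)=\int\log\frac{\abs{y+z-a}}{\abs{y-a}}\dd\nu(a)
\]
whenever $v(y)$ is finite. For real $y$ put $\xi=y-\re a+\mathrm{i}(\abs{\im a}+r)$. If $\abs{z}\le r$, then $\abs{y+z-a}\le\abs{\xi+\re z}$. Using $\log(1+s)\le s$, we get
\[
\log\abs{\xi+\re z}\le\log\abs{\xi}+\re z\,\re\frac1\xi+\frac{r^2}{2\abs{\xi}^2}.
\]
Hence
\[
\max_{\abs{z}\le r}v(y+z)-v(y)\le\int\Bigl(\log\frac{\abs{\xi}}{\abs{y-a}}+\frac{r^2}{2\abs{\xi}^2}\Bigr)\dd\nu(a)+r\,\Bigl|\int\frac{\re\xi}{\abs{\xi}^2}\dd\nu(a)\Bigr|.
\]
The first term on the right is nonnegative, and its integral over $y\in\mb{R}$ is at most $m(\pi r+\pi r/2)$. The integral in the second term is the Hilbert transform of $\int\abs{\xi}^{-2}\im\xi\dd\nu(a)$, a function whose $L^1$ norm is at most $\pi m$. The claim follows from Chebyshev's inequality and the weak type $(1,1)$ bound for the Hilbert transform~\cite{Stein}.
\end{proof}

The next lemma bounds the distance to the ill-posed configurations, in the spirit of~\cite{Demmel,BCL}.

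\begin{lemma}\label{lem:distance}
Let $\rho=c/(mn^3t)$ with $c\in(0,1)$ small enough. With probability at least $1-1/t$, no nonzero $p\in\mb{P}_m$ has a zero in each of the $n$ polydiscs $\{z\in\mb{C}^d:\abs{z-x_j}_\infty\le\rho\}$.
\end{lemma}

\begin{proof}
Let $G$ be the Vandermonde determinant of $\mb{P}_m$. It is a nonzero polynomial in the $D=dn$ coordinates of $x=(x_1,\dots,x_n)$, of degree at most $m$ in each. Apply Lemma~\ref{lem:weak} with $r=4\rho$ and $\beta=1/D$. Condition on all nodes except the one that carries the $i$th coordinate. That node has density at most $\kappa_0n$, so
\[
\Prob\bigl(G_i(x)>e^{1/D}G_{i-1}(x)\bigr)\le Cnm\rho D.
\]
The sum over $i$ is at most $1/t$ if $c$ is small. Outside these events, $\abs{G(x+z)}\le e\abs{G(x)}$ for $\abs{z}_\infty\le4\rho$. In particular $G(x)\ne0$, and the Schwarz lemma gives
\[
\abs{G(x+z)-G(x)}\le\tfrac14(e+1)\abs{G(x)}<\abs{G(x)}\qquad\text{for }\abs{z}_\infty\le\rho.
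\]
Thus $G$ does not vanish on the product of the polydiscs, which is the assertion.
\end{proof}

We now show that data on a fixed fraction of the nodes can be interpolated stably, simultaneously for all such subsets. This step plays the role of the estimate for compressible vectors in random matrix theory~\cite{RV}.

\begin{lemma}\label{lem:sparse}
With probability at least $1-1/t$ the following holds. For every $J\subset\{1,\dots,n\}$ with $\#J\le2^{-d-1}n$ and all numbers $y_j\in[-1,1]$, there is $\varphi\in\mb{P}_m$ with $\varphi(x_j)=y_j$ for $j\in J$ and $\|\varphi\|\le C^mt^C$.
\end{lemma}

\begin{proof}
Let $b_0$ be the largest power of two not exceeding $\dim\mb{P}_{\lfloor m/2\rfloor}$. This dimension is at least $2^{-d}n$, so $b_0>2^{-d-1}n$. For $b=2,4,\dots,b_0$, let $\mu_b$ be the least integer with $\dim\mb{P}_{\mu_b}\ge b$. Then $1\le\mu_b\le\min(m/2,Cb^{1/d})$. Define $\theta_b$ by
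\[
C_0\theta_b=\Bigl(\frac{b}{4en}\Bigr)^4t^{-4/b},\qquad C_0=4d\,2^d\kappa_0.
\]

Fix $b$. To every list $X$ of fewer than $b$ points assign, in a measurable way, a polynomial $\varphi_X\in\mb{P}_{\mu_b}$ of norm one that vanishes on $X$. In a sequence $(j_1,\dots,j_b)$ of distinct indices, call position $i$ \emph{weak} if
\[
\abs{\varphi_{(x_{j_1},\dots,x_{j_{i-1}})}(x_{j_i})}\le\theta_b^{\mu_b}.
\]
Let $I$ be a set of positions and let $f=\sum_jf_j$. The expected number of sequences in which all positions of $I$ are weak is at most
\[
\int_{Q^b}\prod_{i\in I}\mathbf 1\bigl\{\abs{\varphi_{(z_1,\dots,z_{i-1})}(z_i)}\le\theta_b^{\mu_b}\bigr\}\prod_{i=1}^bf(z_i)\dd z\le n^b(C_0\theta_b)^{\#I}.
\]
Here we integrated in $z_b,z_{b-1},\dots,z_1$ in turn, using $\int f=n$, $f\le\kappa_0n$ and~\eqref{eq:remez1}. The expected number of sequences with at least $b/4$ weak positions is therefore at most
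\[
(2n)^b(C_0\theta_b)^{b/4}=\Bigl(\frac{b}{2e}\Bigr)^b\frac1t\le\frac{b!}{2^bt}.
\]
By Markov's inequality, there are $b!/2$ or more such sequences with probability at most $2^{1-b}/t$. The sum of these probabilities over $b$ is less than $1/t$. We assume from now on that none of these events occurs.

Let $J'$ be any set of $b$ indices. Its orderings form $b!/2$ pairs under reversal. Hence there is an ordering such that both it and its reverse have fewer than $b/4$ weak positions. More than $b/2$ indices $j\in J'$ are weak in neither direction. For such $j$, multiply the polynomial assigned to its predecessors by the one assigned to its predecessors in the reversed order. The product $p_j\in\mb{P}_m$ satisfies
\begin{equation}\label{eq:separate}
\|p_j\|\le1,\qquad p_j(x_i)=0\quad(i\in J'\setminus\{j\}),\qquad\abs{p_j(x_j)}\ge\eps_b:=\theta_b^{2\mu_b}.
\end{equation}

Now consider a functional $\Phi(p)=\sum_j\alpha_jp(x_j)$ on $\mb{P}_m$ with at most $b_0$ nonzero coefficients, and let $\|\Phi\|$ be its dual norm. Let $\alpha_1^*\ge\alpha_2^*\ge\cdots$ be the numbers $\abs{\alpha_j}$ in decreasing order. Take for $J'$ the indices of the $b$ largest. At least one of the $b/2$ largest has a polynomial as in~\eqref{eq:separate}, and applying $\Phi$ to it gives
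\[
\eps_b\,\alpha^*_{b/2}\le\|\Phi\|+n\,\alpha^*_{b+1}.
\]
Since $\alpha^*_{b_0+1}=0$, induction over $b=b_0,b_0/2,\dots,2$ yields $\alpha_1^*\le\|\Phi\|\prod_b(2n/\eps_b)$. If $b_0=1$ the product is empty, and the bound follows by applying $\Phi$ to a constant. Because $d\ge2$ and $b$ runs over powers of two,
\begin{align*}
\sum_b\log\frac{2n}{\eps_b}&\le C\log^2(2n)+C\sum_bb^{1/d}\Bigl(1+\log\frac nb+\frac{\log t}{b}\Bigr)\\
&\le Cm+C\log t.
\end{align*}
Thus $\sum_j\abs{\alpha_j}\le C^mt^C\|\Phi\|$ for all coefficients supported in $J$. By the Hahn--Banach theorem this is equivalent to the assertion.
\end{proof}

The last lemma is deterministic. It says that a polynomial cannot be very flat at many nodes.

\begin{lemma}\label{lem:flat}
There are constants $k$ and $c>0$ with the following property. For every $p\in\mb{P}_m$ with $\|p\|=1$, all but at most $2^{-d-1}n$ indices $j$ satisfy
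\begin{equation}\label{eq:flat}
M_j(s):=\max_{\abs{z}_\infty\le s}\abs{p(x_j+z)}\ge c^m(ms)^k\qquad\text{for }0<s\le1/m.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the set of $y\in2Q$ such that
\[
\abs{p(y)}\le c^m\qquad\text{or}\qquad\max_{\abs{z}_\infty\le3/m}\abs{p(y+z)}>2^k\abs{p(y)}.
\]
By~\eqref{eq:remez1} and Lemma~\ref{lem:weak} with $D=d$, $r=3/m$ and $\beta=(k\log2)/d$, we have $\abs{E}\le C(c+1/k)$. The cubes $x_j+m^{-1}Q$ lie in $2Q$ and cover no point more than $\kappa_0$ times. Hence at most $\kappa_0(m/2)^d\abs{E}$ of them are contained in $E$. Choose $c$ and $k$ so that this number is at most $2^{-d-1}n$.

For any other $j$, take $y\in x_j+m^{-1}Q$ outside $E$. Then
\[
M_j(1/m)\ge\abs{p(y)}>c^m,\qquad M_j(2/m)\le2^k\abs{p(y)}\le2^kM_j(1/m).
\]
By the three circles theorem, $\log M_j(s)$ is a convex function of $\log s$. Its slope is therefore at most $k$ for $s\le1/m$, which gives~\eqref{eq:flat}.
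\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
With probability at least $1-2/t$, the conclusions of Lemmas~\ref{lem:distance} and~\ref{lem:sparse} both hold. Let $\Gamma=C^mt^C\ge1$ be the bound in the latter. Take $p\in\mb{P}_m$ with $\|p\|=1$, put $\delta=\max_j\abs{p(x_j)}$, and let $J$ be the set of indices for which~\eqref{eq:flat} fails. Choose $\varphi\in\mb{P}_m$ with $\varphi(x_j)=p(x_j)$ for $j\in J$ and $\|\varphi\|\le\Gamma\delta$. If $\varphi=p$, then $1\le\Gamma\delta$, as required.

Otherwise Lemma~\ref{lem:distance} gives an index $j$ such that $p-\varphi$ has no zero in the polydisc of radius $\rho$ about $x_j$. Necessarily $j\notin J$. For $\abs{z}_\infty\le\rho/m$, the polynomial $\zeta\mapsto(p-\varphi)(x_j+\zeta z)$ has degree at most $m$ and no zero in $\abs{\zeta}\le m$. Factoring it, we find
\[
\abs{(p-\varphi)(x_j+z)}\le(1+1/m)^m\abs{(p-\varphi)(x_j)}\le2e\Gamma\delta.
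\]
Moreover $\abs{\varphi(x_j+z)}\le C^m\|\varphi\|$, by the Chebyshev growth bound in each variable. Together with~\eqref{eq:flat} this yields
\[
c^m\rho^k\le M_j(\rho/m)\le C^m\Gamma\delta.
\]
Since $k$ is independent of $m$ and $1/\rho\le C^mt$, we obtain $1\le C^mt^C\delta$. Replacing $t$ by $2t$ completes the proof.
\end{proof}

We return to the patches. Fix $n$ elements of $S(K)$, and map a cube of side $Cmh_K$ containing $S(K)$ onto $Q$. By {\bf M1} and {\bf M4}, the images of these elements have diameter at most $C/m$ and volume at least $cm^{-d}$. Their interiors are disjoint, so their nodes satisfy the hypotheses of Theorem~\ref{thm:tail} with $\kappa_0\le C$. Further nodes can only decrease $\Lam_K$. Therefore
\begin{equation}\label{eq:tail}
\Prob\bigl(\Lam_K>C^mt^C\bigr)\le1/t\qquad\text{for all }K\in\MTh\text{ and }t\ge1.
\end{equation}
In particular, $\R$ is almost surely well defined.

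\subsection{Approximation in the presence of unstable patches}
The estimate~\eqref{eq:tail} does not bound $\max_K\Lam_K$ uniformly in $h$, and Example 2 shows that there is no such bound. We therefore approximate $u$ by the reconstruction of suitably modified values. We first need a Bramble--Hilbert lemma with explicit dependence on the degree; compare~\cite{DS}.

\begin{lemma}\label{lem:bh}
Let $s$ be an integer with $2\le s\le m+1$, and let $u\in H^s(\Om)$. There are polynomials $T_Ku\in\mb{P}_m$ such that, for all $r\ge1$ and $K'\in B_r(K)$,
\[
\nm{u-T_Ku}{*,K'}\le e^{Cmr}h_{K'}^s\snm{u}{H^s(B_{Cr}(K'))}.
\]
\end{lemma}

\begin{proof}
For $x\in\overline\Om$ let $\omega(x)=\{y\in\Om:\abs{y-x}<\varrho(x)/2\}$, which is convex. All elements that meet $\omega(x)$ have diameter comparable to $\varrho(x)/m$. By comparing volumes, a segment in $\overline{\omega(x)}$ meets at most $Cm$ elements. Hence $\omega(x)\subset B_C(K)$ if $x\in K$.

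Let $T_x$ be the average over $y\in\omega(x)$ of the Taylor polynomials of $u$ of degree $s-1$ at $y$. For $0\le t\le1$, one of $t$ and $1-t$ is at least $1/2$. A change of variables thus gives
\[
\frac1{\abs{\omega(x)}}\int_{\omega(x)}\int_{\omega(x)}\abs{\na^su((1-t)y+tz)}^2\dd y\dd z\le2^d\snm{u}{H^s(\omega(x))}^2.
\]
Insert this in Taylor's formula with integral remainder. For $x\in K$ and $j=0,1,2$ we obtain
\begin{equation}\label{eq:taylor}
\snm{u-T_x}{H^j(\omega(x))}\le2^{d/2}\frac{\varrho(x)^{s-j}}{(s-j)!}\snm{u}{H^s(\omega(x))}\le2^{d/2}e^{\gamma m}h_K^{s-j}\snm{u}{H^s(\omega(x))}.
\end{equation}

Fix a point $y_0\in K$ and set $T_Ku=T_{y_0}$. Let $K'\in B_r(K)$ and $y\in K'$. By {\bf A1} and {\bf A3} there are points $y_1,\dots,y_l=y$ in $B_r(K)$ with $l\le Cmr$ and $\abs{y_{i+1}-y_i}\le\varrho(y_i)/8$. The set
\[
E_i=\{z\in\Om:\abs{z-y_i}<\varrho(y_i)/4\}
\]
lies in $\omega(y_i)\cap\omega(y_{i+1})$. By~\eqref{eq:taylor} and {\bf M4},
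\[
\nm{T_{y_{i+1}}-T_{y_i}}{L^2(E_i)}\le e^{Cmr}h_{K'}^s\snm{u}{H^s(B_{Cr}(K'))}.
\]
Since $\Om$ is convex and $\varrho\le\diam\Om$, we have $\abs{E_i}\ge c\varrho(y_i)^d$. By {\bf M4}, some ball $V\supset E_i\cup K'$ therefore satisfies $\abs{V}\le e^{Cr}\abs{E_i}$. By~\eqref{eq:remez2} and {\bf M3}, the last bound holds also for $\nm{T_{y_{i+1}}-T_{y_i}}{*,K'}$, with a larger $C$. Summing over $i$ gives the same kind of bound for $\nm{T_y-T_Ku}{*,K'}$. Finally, $K'$ is covered up to a null set by a bounded number of sets $\omega(y)$ with $y\in K'$, and on each of them we apply~\eqref{eq:taylor}.
\end{proof}

Fix a threshold $\lambda\ge1$, and call the patch $S(K)$ \emph{bad} if $\Lam_K>\lambda$. A \emph{walk} is a sequence of elements $K_0,K_1,\dots,K_l$ with $K_i\in B_1(K_{i-1})$. A step of the walk is \emph{free} if both of its ends belong to one bad patch. Let $\tau(K,K')$ be the least number of steps that are not free in a walk from $K$ to $K'$. This is a pseudometric on $\MTh$. We call the classes of the relation $\tau=0$ \emph{clusters}. Each bad patch lies in a single cluster. Put
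\[
L_K=\min\{r\ge1:K'\in B_r(K)\text{ whenever }\tau(K,K')\le1\}.
\]
Choose one element in each cluster, and let $a(K)$ be the one chosen in the cluster of $K$. For $u\in H^s(\Om)$ define $\Pi u\in U_h$ by
\[
(\Pi u)_K=(T_{a(K)}u)(x_K).
\]

We measure the local regularity of $u$ by the numbers
\[
g_K(u)=\Bigl(\sum_{r\ge1}e^{-C_1mr}\snm{u}{H^s(B_r(K))}^2\Bigr)^{1/2},
\]
which do not depend on the nodes. By {\bf M4} and an exchange of summations, we can fix $C_1$ so large that
\begin{equation}\label{eq:gsum}
\sum_Kh_K^{2k}g_K(u)^2\le\sum_Kh_K^{2k}\snm{u}{H^s(K)}^2\qquad\text{for }0\le k\le m+1.
\end{equation}

\begin{lemma}\label{lem:approx}
There is a constant $C_2$, independent of $\lambda$, such that for $2\le s\le m+1$, $u\in H^s(\Om)$ and $K\in\MTh$,
\[
\nm{u-\R\Pi u}{*,K}\le W_Kh_K^sg_K(u),\qquad\text{where }W_K:=\lambda e^{C_2mL_K}.
\]
\end{lemma}

\begin{proof}
Write $L=L_K$. Since $\R_K$ reproduces polynomials,
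\[
\R_K\Pi u-T_{a(K)}u=\R_Kv,\qquad\text{where }v_{K'}=(T_{a(K')}u-T_{a(K)}u)(x_{K'}).
\]
If $S(K)$ is bad, then $a$ is constant on $S(K)$, and $\R_Kv=0$.

Suppose that $\Lam_K\le\lambda$. For $K'\in S(K)$, both $a(K)$ and $a(K')$ lie in $B_L(K)\subset B_{L+1}(K')$. Lemma~\ref{lem:bh}, {\bf M3} and {\bf M4} give
\[
\abs{v_{K'}}\le e^{CmL}h_K^{s-d/2}\snm{u}{H^s(B_{CL}(K))}.
\]
By~\eqref{eq:stab} and {\bf M3}, it follows that $\nm{\R_Kv}{*,K}\le\lambda e^{CmL}h_K^s\snm{u}{H^s(B_{CL}(K))}$.

In both cases, Lemma~\ref{lem:bh} bounds $\nm{u-T_{a(K)}u}{*,K}$ by the same quantity. It remains to note that $\snm{u}{H^s(B_r(K))}\le e^{C_1mr/2}g_K(u)$ for every $r$.
\end{proof}

A path counting argument from percolation theory now shows that the weights $W_K$ have bounded moments.

\begin{lemma}\label{lem:percolation}
For every $q\ge1$ there is a threshold $\lambda\le C_q^m$ such that, for all $K\in\MTh$ and all integers $k\ge1$,
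\begin{gather}
\Prob\bigl(\tau(K,K')\le k/2\text{ for some }K'\notin B_{5k}(K)\bigr)\le e^{-k},\label{eq:passage}\\
\Ex\,W_K^q\le C_q^m.\label{eq:moments}
\end{gather}
\end{lemma}

\begin{proof}
Take a walk from $K$ to some $K'\notin B_{5k}(K)$ in which at most $k/2$ steps are not free. Put $Y_0=K$. As long as $K'\notin B_4(Y_i)$, let $Y_{i+1}$ be the element that follows the last visit of the walk to $B_4(Y_i)$. Then $Y_{i+1}\in B_5(Y_i)$, so $Y_1,\dots,Y_k$ are all defined. Also $Y_j\notin B_4(Y_i)$ for $j>i$, so the sets $B_2(Y_i)$ have no element in common. The steps arriving at $Y_1,\dots,Y_k$ are distinct, and at least $k/2$ of them are free. Hence at least $k/2$ of the elements $Y_1,\dots,Y_k$ lie in bad patches.

For a fixed element $Y$, the event that $Y$ lies in a bad patch depends only on the nodes of the elements of $B_2(Y)$. Its probability is at most
\[
\pi_0:=Cm^d\max_K\Prob(\Lam_K>\lambda).
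\]
There are at most $(Cm^d)^k$ possible sequences $Y_1,\dots,Y_k$. By independence, the probability in~\eqref{eq:passage} is at most $(2Cm^d)^k\pi_0^{k/2}$ if $\pi_0\le1$. Put $A=5C_2q+1$. By~\eqref{eq:tail} with $\log t$ a large multiple of $Am$, some $\lambda\le C_q^m$ makes this bound at most $e^{-Amk}$. This proves~\eqref{eq:passage}.

For $k\ge2$, the event $L_K>5k$ is contained in the event just estimated. Therefore
\[
\Ex\,W_K^q\le\lambda^q\Bigl(e^{10C_2qm}+\sum_{k\ge2}e^{5(k+1)C_2qm-Amk}\Bigr)\le C_q^m.\qedhere
\]
\end{proof}

\section{Error Estimates of IPDG for the Poisson Problem}\label{sec:ipdg}
Given $f\in L^2(\Om)$, we consider
\begin{equation}\label{eq:poisson}
-\Delta u=f\quad\text{in }\Om,\qquad u=0\quad\text{on }\pa\Om.
\end{equation}
Since $\Om$ is convex, $u\in H^2(\Om)$ and $\snm{u}{H^2(\Om)}\le C\nm{f}{L^2(\Om)}$; see~\cite{Grisvard}.

By a face $F$ we mean a face of the simplicial mesh that lies on the boundary of an element, and $h_F$ is its diameter. The jump $\jump{v}$ on $F$ is the sum of $v|_K\,\mathbf n_K$ over the one or two elements containing $F$, where $\mathbf n_K$ is the outer normal. Put $\theta_F=1/2$ on interior faces and $\theta_F=1$ on boundary faces. The symmetric interior penalty (IPDG) form~\cite{Arnold} can be written as $a_h=\sum_Ka_K$ with
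\begin{align*}
a_K(v,z)={}&\int_K\na v\cdot\na z\dd x\\
&+\sum_{F\subset\pa K}\theta_F\int_F\Bigl(\frac{\eta m^2}{h_F}\jump{v}\cdot\jump{z}-\na v|_K\cdot\jump{z}-\na z|_K\cdot\jump{v}\Bigr)\dd s.
\end{align*}
The discrete solution $u_h\in V_h$ is defined by
\begin{equation}\label{eq:discrete}
a_h(u_h,v)=\int_\Om fv\dd x\qquad\text{for all }v\in V_h.
\end{equation}
The energy norm is given by $\en{v}^2=\sum_K\en{v}_K^2$, where
\[
\en{v}_K^2=\nm{\na v}{L^2(K)}^2+\frac{h_K}{m^2}\nm{\na v|_K}{L^2(\pa K)}^2+\sum_{F\subset\pa K}\frac{m^2}{h_F}\nm{\jump{v}}{L^2(F)}^2.
\]
We fix $\eta$ large enough in terms of $d$, $N$ and $\sigma$. By {\bf M2}, for piecewise $H^2$ functions $v,z$ and piecewise polynomials $p$ of degree $m$,
\begin{gather}
\abs{a_K(v,z)}\le C\en{v}_K\en{z}_K,\qquad a_K(p,p)\ge c\en{p}_K^2,\label{eq:coercive}\\
\en{v}_K\le Cm\sum_{K'\cap K\ne\emptyset}h_{K'}^{-1}\nm{v}{*,K'}.\label{eq:energystar}
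\end{gather}
Thus~\eqref{eq:discrete} has a unique solution whenever $\R$ is defined. The form is consistent, so $a_h(u-u_h,v)=0$ for all $v\in V_h$, and
\begin{equation}\label{eq:cea}
\en{u-u_h}\le C\inf_{v\in V_h}\en{u-v}.
\end{equation}

\begin{theorem}\label{thm:error}
Assume {\bf A1}--{\bf A3}, {\bf P} and {\bf R}, and let $2\le q<\infty$. If the solution $u$ of~\eqref{eq:poisson} belongs to $H^{m+1}(\Om)$, then
\begin{equation}\label{eq:energyerr}
\bigl(\Ex\,\en{u-u_h}^q\bigr)^{1/q}\le C_q^m\Bigl(\sum_{K\in\MTh}h_K^{2m}\snm{u}{H^{m+1}(K)}^2\Bigr)^{1/2}.
\end{equation}
Suppose in addition that the mesh is quasi-uniform and that $\R$ is interpolatory, as it always is on minimal patches. Then
\begin{equation}\label{eq:l2err}
\bigl(\Ex\,\nm{u-u_h}{L^2(\Om)}^q\bigr)^{1/q}\le(C_qh)^{m+1}\snm{u}{H^{m+1}(\Om)}.
\end{equation}
The constant $C_q$ depends only on $q,\Om,N,\sigma,\gamma,\kappa,\eta$ and, in~\eqref{eq:l2err}, on the quasi-uniformity constant.
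\end{theorem}

\begin{remark}
By Markov's inequality, the error exceeds $t$ times the stated bound with probability at most $t^{-q}$. If $\snm{u}{H^k(\Om)}\le Mb^k$ for all $k$, then the right-hand side of~\eqref{eq:energyerr} is at most $Mb(C_qbh)^m$. On a fixed quasi-uniform mesh with $C_qbh<1$, this bound decays exponentially in $m$ over the whole range $\dim\mb{P}_m\le\#\MTh$.
\end{remark}

\begin{proof}
Choose $\lambda$ by Lemma~\ref{lem:percolation} for the exponent $4q+d+2$. Put $e_h=u-u_h$ and $\xi=u-\R\Pi u$, with $s=m+1$. By~\eqref{eq:energystar} and Lemma~\ref{lem:approx},
\[
\en{\xi}^2\le Cm^2\sum_KW_K^2h_K^{2m}g_K(u)^2.
\]
The numbers $g_K(u)$ are not random. Minkowski's inequality in $L^{q/2}(\Prob)$, \eqref{eq:moments} and~\eqref{eq:gsum} therefore give
\begin{equation}\label{eq:optapp}
\bigl(\Ex\,\en{u-\R\Pi u}^q\bigr)^{1/q}\le C_q^m\Bigl(\sum_Kh_K^{2m}\snm{u}{H^{m+1}(K)}^2\Bigr)^{1/2}.
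\end{equation}
This holds for every $u\in H^{m+1}(\Om)$. Together with~\eqref{eq:cea} it proves~\eqref{eq:energyerr}.

We turn to~\eqref{eq:l2err}. The usual duality argument would lose a factor $\max_KW_K$, because the dual solution depends on the nodes. We avoid this loss by a weighted energy estimate, based on superapproximation as in~\cite{NS}. For $\delta\in(0,1]$, to be chosen below, define $w\in U_h$ by
\[
w_K=\max_{K'\in\MTh}\bigl(W_{K'}-\delta\,\tau(K,K')\bigr).
\]
Then $w_K\ge W_K\ge1$ and $\abs{w_K-w_{K'}}\le\delta\,\tau(K,K')$. In particular $w$ is constant on each bad patch, and $\abs{w_K-w_{K'}}\le\delta$ for $K'\in B_1(K)$. Put $\en{v}_w^2=\sum_Kw_K^2\en{v}_K^2$.

\emph{Step 1: duality.} Let $\phi$ solve~\eqref{eq:poisson} with right-hand side $e_h$. We use consistency, Galerkin orthogonality, \eqref{eq:energystar}, Lemma~\ref{lem:approx} with $s=2$, and~\eqref{eq:gsum}:
\begin{align*}
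\nm{e_h}{L^2(\Om)}^2=a_h(e_h,\phi-\R\Pi\phi)&\le Cmh\sum_Kw_K\en{e_h}_K\sum_{K'\cap K\ne\emptyset}g_{K'}(\phi)\\
&\le Cmh\en{e_h}_w\snm{\phi}{H^2(\Om)}.
\end{align*}
Hence
\begin{equation}\label{eq:dual}
\nm{e_h}{L^2(\Om)}\le Cmh\en{e_h}_w.
\end{equation}

\emph{Step 2: the weighted energy estimate.} Let $Z=\R\Pi u-u_h$, so that $e_h=\xi+Z$. Since $\R$ is interpolatory, $Z=\R z$ with $z_K=Z|_K(x_K)$. We test with $\Psi=\R(w^2z)\in V_h$. On an element $K'$ that touches or equals $K$,
\[
\Psi-w_K^2Z=\R_{K'}\bigl((w^2-w_{K'}^2)z\bigr)+(w_{K'}^2-w_K^2)Z.
\]
The first term vanishes if $S(K')$ is bad. Otherwise we estimate it by~\eqref{eq:stab}, using $\abs{w^2-w_{K'}^2}\le C\delta w_K$ on $S(K')$ and $\abs{z_{K''}}\le C^mh^{-d/2}\nm{Z}{L^2(K'')}$. In the second term, $\abs{w_{K'}^2-w_K^2}\le C\delta w_K$. With~\eqref{eq:energystar} and {\bf M3} we obtain
\[
\en{\Psi-w_K^2Z}_K\le w_K\beta_K,\qquad\beta_K:=C^m\lambda\delta h^{-1}\nm{Z}{L^2(B_2(K))}.
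\]
By {\bf M4}, $\beta:=(\sum_K\beta_K^2)^{1/2}\le C^m\lambda\delta h^{-1}\nm{Z}{L^2(\Om)}$. From~\eqref{eq:coercive} and $a_h(Z,\Psi)=-a_h(\xi,\Psi)$ we now get
\begin{align*}
c\en{Z}_w^2\le\sum_Ka_K(Z,w_K^2Z)&\le a_h(Z,\Psi)+C\beta\en{Z}_w\\
&\le C\en{\xi}_w\bigl(\en{Z}_w+\beta\bigr)+C\beta\en{Z}_w.
\end{align*}
It follows that $\en{e_h}_w\le C(\en{\xi}_w+\beta)$. Inserting this in~\eqref{eq:dual}, we find
\[
\nm{e_h}{L^2(\Om)}\le Cmh\en{\xi}_w+C_3^m\lambda\delta\bigl(\nm{e_h}{L^2(\Om)}+\nm{\xi}{L^2(\Om)}\bigr),
\]
where $C_3\ge1$ is independent of $\lambda$ and $\delta$. We take $\delta=1/(2C_3^m\lambda)$ and absorb the term with $e_h$. By~\eqref{eq:energystar}, Lemma~\ref{lem:approx} and $W_K\le w_K$,
\begin{equation}\label{eq:l2weighted}
\nm{e_h}{L^2(\Om)}\le Cm^2h^{m+1}\Bigl(\sum_Kw_K^4g_K(u)^2\Bigr)^{1/2}.
\end{equation}

\emph{Step 3: moments of the weight.} The maximum that defines $w_K$ is positive, so
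\[
w_K^{2q}\le\sum_{K'}W_{K'}^{2q}\,\mathbf 1\{W_{K'}\ge\delta\,\tau(K,K')\}.
\]
The terms with $K'\in B_5(K)$ have total expectation at most $C_q^m$. Let $K'\in B_{5k+5}(K)\setminus B_{5k}(K)$ with $k\ge1$. If the corresponding term is nonzero, then $\tau(K,K')\le k/2$ or $W_{K'}\ge\delta k/2$. By~\eqref{eq:passage}, \eqref{eq:moments} and $1/\delta\le C_q^m$, its expectation is at most
\[
\bigl(\Ex\,W_{K'}^{4q}\bigr)^{1/2}e^{-k/2}+\Bigl(\frac{2}{\delta k}\Bigr)^{d+2}\Ex\,W_{K'}^{2q+d+2}\le C_q^mk^{-d-2}.
\]
Quasi-uniformity gives $\#B_{5k+5}(K)\le C(mk)^d$. Summing over $k$, we conclude that $\Ex\,w_K^{2q}\le C_q^m$. Now~\eqref{eq:l2err} follows from~\eqref{eq:l2weighted}, Minkowski's inequality and~\eqref{eq:gsum}.
\end{proof}

The exponential factor in the bound for $\Lam_K$ does not enter the error when the degree exceeds the regularity of the solution.

\begin{corollary}\label{cor:rough}
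Let the mesh be quasi-uniform, and let $u\in H^s(\Om)$ for an integer $s\ge2$. Then for all $m\ge s-1$,
\[
\bigl(\Ex\,\en{u-u_h}^q\bigr)^{1/q}\le C_{q,s}\,m\,h^{s-1}\nm{u}{H^s(\Om)}.
\]
\end{corollary}

\begin{proof}
Extend $u$ to $U\in H^s(\mb{R}^d)$ with $\nm{U}{H^s(\mb{R}^d)}\le C_s\nm{u}{H^s(\Om)}$; see~\cite{Stein}. Put $H=C_qh$, with $C_q\ge1$ from~\eqref{eq:optapp}. Let $U_H$ be obtained by truncating the Fourier transform of $U$ to the ball of radius $1/H$. Then
\[
\snm{U-U_H}{H^j}\le H^{s-j}\snm{U}{H^s}\quad(j\le2),\qquad\snm{U_H}{H^{m+1}}\le H^{s-m-1}\snm{U}{H^s}.
\]
By~\eqref{eq:energystar}, $\en{U-U_H}\le C_{q,s}mh^{s-1}\snm{U}{H^s}$. By~\eqref{eq:optapp}, the $L^q(\Prob)$ norm of $\en{U_H-\R\Pi U_H}$ is at most $H^m\snm{U_H}{H^{m+1}}\le H^{s-1}\snm{U}{H^s}$. The claim follows from~\eqref{eq:cea}.
\end{proof}

The randomness can also be confined to a preprocessing step. We use the following form of the theorem of Moser and Tardos~\cite{MT}. Consider $M$ events determined by finitely many independent variables. Suppose that each event shares variables with at most $D\ge1$ others and has probability at most $1/(e(D+1))$. Then repeatedly redrawing the variables of an event that occurs leads to a state in which no event occurs, and the expected number of redrawings is at most $M/D$.

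\begin{corollary}\label{cor:resample}
There is a constant $C_4$ with the following property. Draw the nodes and, as long as some $K$ has $\Lam_K>C_4^m$, redraw the nodes of $S(K)$. The expected number of redrawings is at most $\#\MTh$. For the resulting nodes, every solution $u\in H^{m+1}(\Om)$ of~\eqref{eq:poisson} satisfies
\[
\en{u-u_h}+h^{-1}\nm{u-u_h}{L^2(\Om)}\le C^m\Bigl(\sum_Kh_K^{2m}\snm{u}{H^{m+1}(K)}^2\Bigr)^{1/2}.
\]
The mesh need not be quasi-uniform, and $\R$ need not be interpolatory.
\end{corollary}

\begin{proof}
The event $\Lam_K>C_4^m$ shares nodes with at most $\#B_2(K)\le Cm^d$ other such events. By~\eqref{eq:tail}, the theorem of Moser and Tardos applies if $C_4$ is large. With $\lambda=C_4^m$ the resulting nodes have no bad patch, so $L_K=1$ and $W_K\le C^m$ for all $K$. Lemma~\ref{lem:approx} is deterministic. With~\eqref{eq:gsum}, \eqref{eq:energystar} and~\eqref{eq:cea} it gives the energy estimate. Step 1 above, with the constant weight $w=\max_KW_K$, gives the $L^2$ estimate.
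\end{proof}

\section{Examples}\label{sec:examples}
The following three examples are analytic. They concern the sharpness of Theorem~\ref{thm:error}, the need for the operator $\Pi$, and the role of Assumption~{\bf R}.

\medskip\noindent\textbf{Example 1.} \emph{The patch size and the form of the bound are optimal.} Consider any linear reconstruction that uses fewer than $n$ values for each element of a quasi-uniform mesh, so that $\dim V_h|_K<n$. Let $\chi\in C_c^\infty(\Om)$ be equal to one on a ball $D$. For $K\subset D$, choose $p=\sum_{\abs{\alpha}\le m}c_\alpha x^\alpha$ with $\nm{p}{L^2(K)}=1$ that is orthogonal to $V_h|_K$. Inverse inequalities give $\abs{c_\alpha}\le C_mh^{-m}\abs{K}^{-1/2}$. Hence
\[
1=\sum_\alpha c_\alpha\int_Kx^\alpha p\dd x\le C_mh^{-m}\abs{K}^{-1/2}\sum_\alpha\dist_{L^2(K)}(x^\alpha,V_h|_K).
\]
Square this, multiply by $\abs{K}$ and sum over $K\subset D$. For all small $h$, one of the $n$ fixed functions $\chi x^\alpha$ then has $L^2$ distance at least $c_mh^m$ from $V_h$. So the order $m+1$ is impossible with fewer than $\dim\mb{P}_m$ elements per patch.

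Next let $\Om=(0,1)^d$, and let $V\subset L^2(\Om)$ be any space of dimension $M\le Ch^{-d}$. Some nonzero combination $u$ of the first $M+1$ Dirichlet eigenfunctions is orthogonal to $V$. It satisfies
\[
\dist_{L^2(\Om)}(u,V)=\nm{u}{L^2(\Om)}\ge(ch)^{m+1}\snm{u}{H^{m+1}(\Om)}.
\]
On quasi-uniform meshes, the $L^2$ bound of Corollary~\ref{cor:resample} is therefore optimal among all spaces of the same dimension, apart from the value of $C$.

\medskip\noindent\textbf{Example 2.} \emph{The reconstruction of the exact solution need not converge.} Let $m=1$, and divide $\Om=(0,1)^2$ into squares of side $\ell$. Let $S(K)$ consist of $K$ and the two nearest squares in the same row. Let $x_K$ be uniform in the square of side $\ell/2$ concentric with $K$. Take $u\in C_c^\infty(\Om)$ with $u(x,y)=x^2$ on $(1/4,3/4)^2$, and write $\R u$ for the reconstruction of the values $u(x_K)$.

Consider a patch in $(1/4,3/4)^2$, with nodes $(a_i,b_i)$ and $a_1<a_2<a_3$. Let $\bar b$ be the ordinate at $a_2$ of the line through the two outer nodes. On the middle square $K$,
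\[
\abs{\pa_y\R u}=\frac{(a_2-a_1)(a_3-a_2)}{\abs{b_2-\bar b}}\ge\frac{\ell^2}{4\abs{b_2-\bar b}},\qquad\Lam_K\ge\frac{\ell}{2\abs{b_2-\bar b}}.
\]
The number $\bar b$ lies in the range of $b_2$ and is independent of $b_2$. For fixed $t>0$ and small $\ell$, it follows that $\Prob(\abs{b_2-\bar b}\le t\ell^3)\ge2t\ell^2$. There are at least $c\ell^{-2}$ disjoint patches of this kind. With probability at least $1-e^{-ct}$, therefore,
\[
\en{u-\R u}\ge\frac1{4t}\qquad\text{and}\qquad\max_K\Lam_K\ge\frac{1}{2t\ell^2}.
\]
Thus no argument based on $\en{u-\R u}$ can prove convergence in this case. Theorem~\ref{thm:error} shows that $u_h$ converges with order one in the energy norm and with order two in $L^2$.

\medskip\noindent\textbf{Example 3.} \emph{Unisolvence is not sufficient.} Keep the mesh and the patches of Example 2, with $\ell\le1/4$. In the $i$th column, place each node at the center of its square shifted vertically by $(-1)^i\ell^3$. Every patch is unisolvent. Let $v_i$ be the values of $v\in U_h$ along a row, and let $(X_i,Y_i)$ be the gradient of $\R v$ on the $i$th square. Except on the two end squares, which carry the same polynomials as their neighbors,
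\[
X_i=\frac{v_{i+1}-v_{i-1}}{2\ell},\qquad\abs{Y_i}=\frac{\abs{v_{i+1}-2v_i+v_{i-1}}}{4\ell^3}.
\]
Hence $\abs{X_{i+1}-X_i}\le2\ell^2(\abs{Y_i}+\abs{Y_{i+1}})$. Summing along the rows, we find a function $\psi$ of $y$ alone such that
\[
\nm{\pa_x\R v-\psi}{L^2(\Om)}\le4\ell\,\nm{\pa_y\R v}{L^2(\Om)},
\]
with derivatives taken elementwise. If functions in $V_h$ converge to $u\in H^2(\Om)\cap H_0^1(\Om)$ in the energy norm, then $\pa_xu$ is independent of $x$, and so $u=0$. With these nodes the method fails to converge for every $f\ne0$.

\section{Conclusions}\label{sec:conclusion}
With random sampling nodes, the DG method with one unknown per element has optimal order as soon as its patches contain $\dim\mb{P}_m$ elements, and no smaller number suffices. The shape of the patches is irrelevant, a uniform bound on the stability constants is not needed, and on quasi-uniform meshes the error bounds have the form $(Ch)^m$ and $(Ch)^{m+1}$ uniformly in the degree.

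The constants produced by our proofs are large, and we have not studied which patch size is most efficient in practice. We have also not addressed the conditioning of the linear system, which bad patches may spoil even though they do not affect the order of the error. Several questions remain open. One is whether~\eqref{eq:l2err} holds on arbitrarily graded meshes without resampling. Another is to treat meshes with degenerate faces. A third is to characterize the meshes on which the barycenters can serve as nodes for minimal patches.

\begin{thebibliography}{99}
\bibitem{Arnold} D. N. Arnold, \emph{An interior penalty finite element method with discontinuous elements}, SIAM J. Numer. Anal. 19 (1982), 742--760.
\bibitem{ABCM} D. N. Arnold, F. Brezzi, B. Cockburn and L. D. Marini, \emph{Unified analysis of discontinuous Galerkin methods for elliptic problems}, SIAM J. Numer. Anal. 39 (2002), 1749--1779.
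\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. 7 (1973), 345--356.
\bibitem{BCL} P. B\"urgisser, F. Cucker and M. Lotz, \emph{The probability that a slightly perturbed numerical analysis problem is difficult}, Math. Comp. 77 (2008), 1559--1583.
\bibitem{CD} A. Chkifa and M. Dolbeault, \emph{Randomized least-squares with minimal oversampling and interpolation in general spaces}, arXiv:2306.07435.
\bibitem{Darcy} M. Cui, Y. Gao, R. Li, Q. Liu, F. Yang and S. Zhao, \emph{A preconditioned reconstructed discontinuous approximation for Darcy flow}, arXiv:2611.30355.
\bibitem{DSV} F. Dell'Accio, A. Sommariva and M. Vianello, \emph{Random sampling and unisolvent interpolation by almost everywhere analytic functions}, arXiv:2303.14074.
\bibitem{Demmel} J. Demmel, \emph{The probability that a numerical analysis problem is difficult}, Math. Comp. 50 (1988), 449--480.
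\bibitem{DF} H. Donnelly and C. Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988), 161--183.
\bibitem{DS} T. Dupont and R. Scott, \emph{Polynomial approximation of functions in Sobolev spaces}, Math. Comp. 34 (1980), 441--463.
\bibitem{DLL} M. Duprez, V. Lleras and A. Lozinski, \emph{Finite element method with local damage on the mesh}, arXiv:1808.06350.
\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{HKK} A. Hannukainen, S. Korotov and M. K\v{r}\'{\i}\v{z}ek, \emph{The maximum angle condition is not necessary for convergence of the finite element method}, Numer. Math. 120 (2012), 79--88.
\bibitem{HK} W. K. Hayman and P. B. Kennedy, \emph{Subharmonic Functions}, Vol. I, Academic Press, 1976.
\bibitem{KNS} D. Krieg, E. Novak and M. Sonnleitner, \emph{Recovery of Sobolev functions restricted to iid sampling}, arXiv:2108.02055.
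\bibitem{Kucera} V. Ku\v{c}era, \emph{On necessary and sufficient conditions for finite element convergence}, arXiv:1601.02942.
\bibitem{LLY} R. Li, Q. Liu and F. Yang, \emph{Preconditioned nonsymmetric/symmetric discontinuous Galerkin method for elliptic problem with reconstructed discontinuous approximation}, arXiv:2306.15420.
\bibitem{LLYZ} R. Li, Q. Liu, F. Yang and S. Zhao, \emph{Preconditioned reconstructed discontinuous approximation for elliptic interface problem on unfitted mesh}, arXiv:2605.28380.
\bibitem{Biharmonic} R. Li, P. Ming, Z. Sun, F. Yang and Z. Yang, \emph{A discontinuous Galerkin method by patch reconstruction for biharmonic problem}, arXiv:1712.10103.
\bibitem{LMSY} R. Li, P. Ming, Z. Sun and Z. Yang, \emph{An arbitrary-order discontinuous Galerkin method with one unknown per element}, J. Sci. Comput. 80 (2019), 268--288; arXiv:1803.00378.
\bibitem{LMT} R. Li, P. Ming and F. Tang, \emph{An efficient high order heterogeneous multiscale method for elliptic problems}, Multiscale Model. Simul. 10 (2012), 259--283.
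\bibitem{Stokes} R. Li, Z. Sun, F. Yang and Z. Yang, \emph{A finite element method by patch reconstruction for the Stokes problem using mixed formulations}, arXiv:1806.09399.
\bibitem{MT} R. A. Moser and G. Tardos, \emph{A constructive proof of the general Lov\'asz local lemma}, J. ACM 57 (2010), Art. 11.
\bibitem{NS} J. A. Nitsche and A. H. Schatz, \emph{Interior estimates for Ritz--Galerkin methods}, Math. Comp. 28 (1974), 937--958.
\bibitem{RV} M. Rudelson and R. Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. 218 (2008), 600--633.
\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{TAS} S. Tapiro-Moshe, Y. Aizenbud and B. Sober, \emph{Moving least squares without quasi-uniformity: a stochastic approach}, arXiv:2601.13782.
\bibitem{WH} T. Warburton and J. S. Hesthaven, \emph{On the constants in $hp$-finite element trace inverse inequalities}, Comput. Methods Appl. Mech. Engrg. 192 (2003), 2765--2773.
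\end{thebibliography}
\end{document}
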